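\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{thmpoly}{Theorem 3}
\newtheorem*{thmlog}{Theorem 4}
\def\up{\mathsf{u}}
\def\lo{\mathsf{l}}
\def\ru{\mathsf{r}}
\begin{document}
\title{Graphs with tree-width two have more distributed complexities than trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We show that $\log^2 n$ and $n^\alpha$, for every rational $\alpha\in(0,1]$,
are distributed complexities of locally checkable problems on graphs with
tree-width at most two, up to a factor $O(\log^* n)$. This disproves Chang's
conjecture that minor-closed classes with bounded tree-width and unbounded
path-width have the same complexities as trees.
\end{abstract}

\section{Introduction}

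A coloring or a maximal matching of a graph with bounded degree can be
verified by inspecting a ball of bounded radius around each vertex.
Naor and Stockmeyer~\cite{NS95} called problems of this sort \emph{locally
checkable labeling (LCL) problems}. A basic question in distributed computing
asks which functions can be the number of rounds needed to solve such a
problem. On general graphs, many different polylogarithmic and polynomial
functions occur~\cite{BHKLOS18,BBOS21}. On trees, very few do. The next
theorem combines results of Chang and Pettie~\cite{CP19}, of Balliu, Brandt,
Olivetti and Suomela~\cite{BBOS21}, and of Chang~\cite{Cha20}.

\begin{theorem}[\cite{CP19,BBOS21,Cha20}]\label{thm-trees}
The complexity of every solvable LCL problem on trees with bounded degree is
either $O(\log n)$ or $\Theta(n^{1/k})$ for a positive integer $k$.
\end{theorem}

The complexities below $\log n$ on trees are also
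known~\cite{CKP19,CP19,GRB22}. The constructions for general graphs rely on
grid-like instances, so one may expect Theorem~\ref{thm-trees} to extend to
graphs without large grid minors. Chang~\cite{Cha24} studied LCL problems on
minor-closed classes, made the following conjecture, and proved its ``only
if'' part.

\begin{conjecture}[Chang, 2024]\label{conj-chang}
A minor-closed class of graphs has the same LCL complexities as the class of
trees if and only if it has bounded tree-width and unbounded path-width.
\end{conjecture}

We show that the ``if'' part is false, and that none of the gaps in
Theorem~\ref{thm-trees} survives the passage from tree-width one to
tree-width two.

\begin{theorem}\label{thm-poly}
For every rational $\alpha\in(0,1]$, there is an LCL problem that can be
solved deterministically in $O(n^\alpha\log^* n)$ rounds on all graphs and
requires $\Omega(n^\alpha)$ rounds on graphs with tree-width at most two, even
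for randomized algorithms.
\end{theorem}

\begin{theorem}\label{thm-log}
There is an LCL problem that can be solved deterministically in
$O(\log^2 n\log^* n)$ rounds on all graphs and requires $\Omega(\log^2 n)$
rounds on graphs with tree-width at most two, even for randomized algorithms.
\end{theorem}

Both bounds in each theorem apply to every class that contains the graphs with
tree-width at most two. Hence Theorem~\ref{thm-log}, and also
Theorem~\ref{thm-poly} with $\alpha=2/3$, contradicts
Conjecture~\ref{conj-chang} for the graphs with tree-width at most $k$,
whenever $k\ge2$. We do not determine whether the factor $\log^* n$ is needed
for our problems.

We borrow the notion of type from an argument that Kostochka, Kr\'al', Sereni and
Stiebitz~\cite{KKSS10} used for circular colorings. They describe a rooted
piece of a graph with bounded tree-width by two data: the precolorings of the
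roots that extend to the piece, and the distances between the roots, which
they call its \emph{type}. They then replace the piece by a small one that is
at least as restrictive and whose type is at least as large. In their setting,
the order of the replacement is bounded, however large the type is.

The pumping arguments behind Theorem~\ref{thm-trees} only need the first
datum, because pumping a piece of a tree increases its length in proportion to
its order. We ask how the order of a
piece depends on its type. With tree-width two, local constraints can
force a piece of type $r$ to have about $r^\gamma$ vertices for any rational
$\gamma\ge1$, or exponentially many vertices. Our problems turn these growth
rates into round complexities.

We also use the standard device of excusing an algorithm that exhibits a flaw
in its input~\cite{BHKLOS18,BBOS21}. Our flaws cannot be seen within bounded
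radius, so they are certified in the manner of locally checkable
proofs~\cite{GS16}. The ladders of Section~\ref{sec-main} are two-rooted
relatives of the combs of Chang and Pettie~\cite{CP19}.

\section{Notation}

All graphs are finite and simple and have maximum degree at most three. We use
the usual LOCAL model. The vertices of an $n$-vertex graph know $n$ and have
distinct identifiers of $O(\log n)$ bits. In an algorithm with $r$ rounds, the
output of a vertex depends only on the ball of radius $r$ around it. A
randomized algorithm must succeed with probability at least $1-1/n$. An
\emph{LCL problem} has finitely many input and output labels, placed on
vertices and half-edges, and a finite list of allowed labeled balls of some
fixed radius.

We need one algorithmic tool, due to Cole and Vishkin~\cite{CV86} and
Goldberg, Plotkin and Shannon~\cite{GPS88}.

\begin{lemma}\label{lm-cv}
Suppose that every node of a network, of arbitrary degrees, has an identifier
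of $O(\log n)$ bits and points to one of its neighbors. Then a $3$-coloring in
which every node differs from the node it points to can be found
deterministically in $O(\log^* n)$ rounds.
\end{lemma}

In a \emph{labeled graph}, every vertex has a label from a fixed finite set
and some of the edges are directed. Vertices with one particular label are
\emph{sources}, and vertices with another one are \emph{blank}. The
\emph{star} of a vertex consists of its label, the labels of its neighbors and
the directions of its edges.

A \emph{marking} of a labeled graph is a subgraph whose vertices and
half-edges carry marks from a fixed finite set. Vertices with certain marks
are \emph{heads}. A \emph{rule} is a list of the marked stars that are allowed
in this subgraph. A family of labeled graphs, called \emph{witnesses}, is
\emph{checkable} if there is a rule with the following two properties.
\begin{itemize}
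\item Every witness has a marking that obeys the rule and has a head.
\item If a labeled graph with exactly one source has a marking that obeys the
rule and has a head, then it contains a witness as a subgraph.
\end{itemize}
A finite union of checkable families is checkable, since we can use disjoint
sets of marks. We use three kinds of checkable families.

The first consists of the paths whose sequence of labels and edge directions
is accepted by a given finite automaton. The marks orient the path, make its
first vertex the head and record the states of the automaton.

The second consists of the cycles that use only labels from a given set and
use a given label at least once. The rule requires degree two, and only
vertices with the given label may be heads.

The third consists of lollipops. A \emph{lollipop} is a path $v_0\ldots v_k$
starting at a source, together with an edge $v_kv_j$ where $j\le k-2$. The
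vertex $v_j$ is its \emph{junction}. The lollipops accepted by a given finite
automaton, which is told the position of the junction and reads the edge
$v_kv_j$ last, form a checkable family. Indeed, mark the path as before, and
record whether each vertex precedes, equals or follows the junction. Require
the closing edge to end at a junction. Walking backwards from any junction
leads to a head, which must be a source. So if there is only one source, the
closing edge returns to its own path.

A \emph{scheme} consists of a checkable family of witnesses and a set of
stars. The vertices with these stars are \emph{regular} and the others are
\emph{irregular}. Blank vertices are always irregular. The next lemma reduces
both theorems to statements about distances.

\begin{lemma}\label{lm-scheme}
For every scheme, there is an LCL problem $\Pi$ with the following properties.
\begin{enumerate}
\item[(i)] Let $R=R(n)\ge1$. Suppose that in every labeled graph with $n$
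vertices, the ball of radius $R$ around each source contains another source,
an irregular vertex or a witness. Then $\Pi$ can be solved deterministically
in $O(R\log^* n)$ rounds on all graphs.
\item[(ii)] Suppose that a labeled graph $G$ has exactly one source and no
witness, and that all irregular vertices are at distance more than $r$ from
the source. Then every algorithm with $r$ rounds fails with probability at
least $1/2$ for some input on $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The input of $\Pi$ is a labeled graph with an additional bit at each vertex.
The output has three parts.
\begin{enumerate}
\item Two sets of edges $J_1$ and $J_2$, in which only sources may have odd
degree.
\item A marking that obeys the rule of the scheme. It may be empty.
\item A bit at each vertex and a set of oriented edges, called \emph{leads}.
The two ends of a lead have the same output bit. At most one lead enters and
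at most one lead leaves each vertex, and no lead enters a source.
\end{enumerate}
A vertex is \emph{active} if a lead enters it, or if it is a source with even
degree in both $J_1$ and $J_2$. We require every active vertex that no lead
leaves to be irregular or a head, and to output its input bit. All these
conditions are local.

We first prove (ii). In any solution, the unique source has even degree in
$J_1$ and $J_2$, and there is no head. Following leads from the source never
repeats a vertex, so it ends at an irregular vertex. Give input bit $b$ to all
irregular vertices and $0$ to the others. The source must output $b$, but its
ball of radius $r$ does not depend on $b$.

We now prove (i). Every vertex within distance $R$ of a source joins the
\emph{cell} of the nearest source, with ties broken by the smallest
identifier. A cell contains a shortest path from each of its vertices to its
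source. Two cells \emph{touch} if an edge joins them.

A cell that touches no other cell is the entire ball of radius $R$ around its
source, and contains no other source. It therefore contains an irregular
vertex or a witness. In the second case, mark the witness. In both cases,
output a path of leads inside the cell from the source to an irregular vertex
or a head, and copy the input bit of the last vertex along this path.

Every other cell points to a cell that it touches. We $3$-color these cells by
Lemma~\ref{lm-cv}, simulating one round in $O(R)$ rounds. For each color in
turn, every unmatched cell of that color proposes to the cell it points to,
and every unmatched recipient accepts one proposal. Afterwards, each unmatched
cell points to a matched one. Each matched pair forms a \emph{cluster} with
the unmatched cells that point to it.

The clusters are disjoint and connected and have diameter $O(R)$. Each has at
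least two sources, so its sources can be covered by two sets of even size. In
a connected graph, every vertex set of even size is the set of odd-degree
vertices of some set of edges. Hence, inside each cluster, we can choose $J_1$
and $J_2$ so that no source is active. All outputs not yet specified are empty
or $0$.
\end{proof}

\section{The Main Lemma}\label{sec-main}

This section builds rooted graphs whose order must grow as a prescribed power
of the distance between the roots. We first construct small examples, and then
show that no labeled graph does better unless it contains a flaw.

We define \emph{kinds} $X$ and their \emph{exponents} $\gamma(X)$ recursively.
There are two basic kinds $E$ and $P$, with $\gamma(E)=\infty$ and
$\gamma(P)=1$. If $A$ and $B$ are kinds with $B\ne E$ and
$\gamma(B)\le\gamma(A)$, then $L(A,B)$ is a kind, and
\[
\gamma(L(A,B))=1+\gamma(B)-\gamma(B)/\gamma(A).
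\]
This number is finite and lies between $\gamma(B)$ and $\gamma(A)$.

A \emph{link} is a directed graph with two \emph{roots}, its \emph{entry} and
its \emph{exit}. To \emph{insert} a link from $x$ to $y$ is to add a disjoint
copy of it, an edge from $x$ to its entry, and an edge from its exit to $y$.

A link of kind $E$ is a single edge from the entry to the exit. A link of kind
$P$ is a directed path of positive length from the entry to the exit. A link
of kind $L(A,B)$ is a ladder, built as follows. Take $m\ge1$, vertices
$a_0,\ldots,a_m,b_0,\ldots,b_m$ and an edge from $a_m$ to $b_m$. For each
$i\in\{1,\ldots,m\}$, insert
\begin{itemize}
\item an \emph{upper link} of kind $A$ from $a_{i-1}$ to $a_i$,
\item a \emph{lower link} of kind $A$ from $b_i$ to $b_{i-1}$, and
\item a \emph{rung}, which is a link of kind $B$, from $a_i$ to $b_i$.
\end{itemize}
The entry is $a_0$ and the exit is $b_0$. The vertices $a_1,\ldots,a_m$ are
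\emph{forks} and $b_1,\ldots,b_m$ are \emph{joins}.

Links are built by series and parallel compositions, so they have tree-width
at most two. Following~\cite{KKSS10}, the \emph{type} of a link is the
distance between its roots. All distances ignore the directions of edges.

\begin{lemma}\label{lm-small}
For every kind $X\ne E$, there is $C$ such that for every real $r\ge1$, some
link of kind $X$ has type at least $r$ and at most $Cr^{\gamma(X)}$ vertices.
\end{lemma}

\begin{proof}
The statement is clear for $P$. Let $X=L(A,B)$ and set
$x=r^{\gamma(B)/\gamma(A)}$, so $1\le x\le r$. Take any ladder of kind $X$
with $m=\lceil r/x\rceil$. Replace each rung by a smallest link of kind $B$
and type at least $r$. Replace each upper and lower link by a smallest link of
kind $A$ and type at least $x$; note that $x=1$ if $A=E$. By induction, each
replacement has $O(r^{\gamma(B)})$ vertices, so the ladder has
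$O(r^{1+\gamma(B)}/x)=O(r^{\gamma(X)})$ vertices. A path between its roots
traverses a rung or all $m$ upper links, so its type is at least $r$.
\end{proof}

Fix a kind $X\ne E$. We label each vertex of a link of kind $X$ by its
\emph{role} (entry, exit, fork, join, or \emph{plain} for the inner vertices
of links of kind $P$) and its \emph{address}. The address is a word over
$\{\up,\l o,\ru\}$ that lists, from the outside inwards, whether the inserted
links containing the vertex are upper links, lower links or rungs. There are
finitely many addresses, and each address $\omega$ determines a kind
$X_\omega$. In any graph $G$ with these labels, $G_\omega$ is the subgraph
induced by the vertices whose address begins with $\omega$. A \emph{root of
address $\omega$} is an entry or exit whose address is exactly $\omega$.

The \emph{mirror image} of a labeled graph is obtained by reversing all edges
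and exchanging entries with exits, forks with joins, and $\up$ with $\lo$. The
mirror image of a link is a link of the same kind.

We now define the scheme of $X$. The sources are the entries with empty
address. A vertex is regular if its star occurs in some link of kind $X$,
except that exits with empty address are irregular. The witnesses are the
following graphs and their mirror images, for all addresses $\omega$. In (W2)
and (W3), all forks and joins named have address $\omega$.
\begin{enumerate}
\item[(W1)] A path in $G_\omega$ between two distinct entries of address
$\omega$.
\item[(W2)] A path that consists of the following, in this order:
\begin{itemize}
\item an entry of address $\omega$;
\item forks and vertices of $G_{\omega\up}$, ending with a fork;
\item zero or more vertices of $G_{\omega\ru}$;
\item joins and vertices of $G_{\omega\lo}$, starting and ending with a join,
where each join but the last is left along its outgoing edge;
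\item one or more vertices of $G_{\omega\ru}$;
\item a fork.
\end{itemize}
\item[(W3)] A cycle that consists of joins and vertices of $G_{\omega\lo}$ and
contains a join.
\end{enumerate}
These families are of the first two kinds described in Section~2, so they are
checkable.

\begin{lemma}\label{lm-sound}
A link of kind $X$ contains no witness.
\end{lemma}

\begin{proof}
Each component of $G_\omega$ is a link of kind $X_\omega$ with exactly one
entry of address $\omega$, which excludes (W1). In a ladder, the joins and
lower links form a chain, which excludes (W3). A path as in (W2) would visit
$a_1,\ldots,a_i$ for some $i$, pass to $b_i$, and continue to some $b_j$ with
$j\le i$. It would then traverse the $j$-th rung and visit $a_j$ for a second
time. The mirror images are excluded by symmetry.
\end{proof}

Let $v$ be a root of address $\omega$ in an arbitrary labeled graph $G$. We
write $B(v,r)$ for the ball of radius $r$ around $v$ in $G_\omega$. This ball
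is \emph{clean} if all its vertices are regular in $G$, it contains no
witness, and $v$ is its only root of address $\omega$. Our main lemma says
that clean balls are as large as the links of Lemma~\ref{lm-small}.

\begin{lemma}\label{lm-main}
There is $c>0$, depending only on $X$, such that the following holds for every
integer $r\ge0$. If $v$ is a root of address $\omega$ with $X_\omega\ne E$ and
$B(v,r)$ is clean, then $B(v,r)$ has at least $c(r+1)^{\gamma(X_\omega)}$
vertices.
\end{lemma}

\begin{proof}
We use induction on the kind $X_\omega$. If $v$ is an exit, then $\omega$ is
not empty because $v$ is regular, and we pass to the mirror image. So let $v$
be an entry. If $X_\omega=P$, follow outgoing edges from $v$ for $r$ steps. We
meet only plain vertices, each with a single incoming edge, and so we find
$r+1$ distinct vertices.

Let $X_\omega=L(A,B)$, and write $\gamma$, $\gamma_A$ and $\gamma_B$ for the
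three exponents. Set $\rho=\lfloor r/10\rfloor$. By decreasing $c$, we may
assume that $\rho\ge2$. It suffices to find $\Omega(\rho^\gamma)$ vertices in
$B(v,r)$. Every vertex considered below is within distance $9\rho$ of $v$ in
$G_\omega$, and hence lies in this clean ball.

In this proof, forks and joins have address $\omega$. A \emph{port} is a root
of address $\omega\up$, $\omega\lo$ or $\omega\ru$. By regularity, each port
has exactly one neighbor with address $\omega$. Also, each fork or join is
adjacent to exactly one port of address $\omega\ru$, its \emph{rung port}.

For a port $p$ of address $\omega'$, let $\lambda(p)$ be the distance in
$G_{\omega'}$ from $p$ to the nearest other root of address $\omega'$, or
$\infty$ if there is none. The port is \emph{short} if $\lambda(p)\le\rho$,
and \emph{long} otherwise. A \emph{crossing} from a short port $p$ is a path
of length $\lambda(p)$ in $G_{\omega'}$ from $p$ to another such root. As
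there is no witness (W1) and no mirror image of one, we have:
\begin{itemize}
\item[$(*)$] Every crossing joins an entry and an exit. Two crossings that
meet have the same entry and the same exit.
\end{itemize}

We build a walk $Q$ from $v$. To \emph{cross} from a short entry is to follow
a crossing from it and then take the edge that leaves the exit. While $Q$ has
length less than $5\rho$, we extend it from its last vertex $z$ by the first
step that applies.
\begin{enumerate}
\item If $z$ is a fork with a short rung port, go to this port and cross.
\item If $z$ is a fork with an edge to a join, take this edge.
\item Otherwise, $z$ has an outgoing edge to an entry $p$ of address
$\omega\up$ or $\omega\lo$. Go to $p$ and cross.
\end{enumerate}
Suppose that the entry $p$ in the third step is long. Then $A\ne E$ and
$B(p,\rho)$ is clean. By induction, it has $\Omega(\rho^{\gamma_A})$ vertices,
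and we are done since $\gamma_A\ge\gamma$. So we may assume that all steps can
be carried out.

Every step ends at a fork or a join, because $B(v,r)$ contains no exit of
address $\omega$. A step that starts at a join ends at a join. Thus $Q$ visits
first forks and then possibly joins, and at most one step is of the first two
sorts. Every step has length at most $\rho+2\le2\rho$, so $Q$ has length less
than $7\rho$. Let $p_1,\ldots,p_k$ be the entries used by the steps of the
third sort, and let $\lambda_i=\lambda(p_i)$. These steps have total length at
least $3\rho$, and $\lambda_i+2\le3\lambda_i$. Hence
\[
k\ge2\qquad\text{and}\qquad\lambda_1+\cdots+\lambda_k\ge\rho .
\]

We claim that $Q$ is a path. Otherwise, consider the first repeated vertex. If
it is a join or a fork, then $Q$ contains a witness (W3) or its mirror image.
If it lies on two crossings, then they have the same entry by $(*)$. They were
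therefore entered from the same vertex, which is an earlier repetition.

We next claim that every fork of $Q$ except the last one, and every join of
$Q$ except the first one, has a long rung port. For forks, this follows from
the first step. Let $b$ be a join of $Q$ other than the first, and suppose
that its rung port is short. A crossing $S$ from this port ends at an entry
$p$, which is the rung port of a fork $a$.

If $Q$ uses a crossing in $G_{\omega\ru}$, then the exit of that crossing is
adjacent to the first join and not to $b$. Hence $S$ is disjoint from $Q$ by
$(*)$. The fork $a$ is not on $Q$ either: since $p$ is short, $Q$ would
continue from $a$ to $p$. So the part of $Q$ up to $b$, followed by $S$ and
$a$, is a witness (W2). This contradiction proves the claim. It follows that
$Q$ is adjacent to at least $k-1$ distinct long rung ports.

It remains to count vertices. For distinct ports $p$ and $p'$, balls around
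them with radii less than $\lambda(p)/2$ and $\lambda(p')/2$ are disjoint.
Those used below are clean. Set $x=\rho^{\gamma_B/\gamma_A}$, so that
$\rho^\gamma=\rho^{1+\gamma_B}/x$.

Suppose first that the terms $\lambda_i\le x$ have sum at least $\rho/2$. Then
$k\ge\rho/(2x)$, and so $k-1\ge\rho/(4x)$. By induction, the ball of radius
$\lfloor\rho/2\rfloor$ around each long rung port has
$\Omega(\rho^{\gamma_B})$ vertices. Together, these balls have
$\Omega(\rho^{1+\gamma_B}/x)$ vertices.

Otherwise, the terms $\lambda_i>x$ have sum at least $\rho/2$. Then $A\ne E$,
because $A=E$ implies $\lambda_i=1=x$. By induction, the ball of radius
$\lfloor(\lambda_i-1)/2\rfloor$ around $p_i$ has
$\Omega(\lambda_i^{\gamma_A})$ vertices. Summing over the terms with
$\lambda_i>x$ gives $\Omega(x^{\gamma_A-1}\rho)=\Omega(\rho^{1+\gamma_B}/x)$
vertices, as required.
\end{proof}

\section{Proof of Theorem~\ref{thm-poly}}

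Only the choice of a suitable kind is still missing. We repeat the statement
for convenience.

\begin{thmpoly}
For every rational $\alpha\in(0,1]$, there is an LCL problem that can be
solved deterministically in $O(n^\alpha\log^* n)$ rounds on all graphs and
requires $\Omega(n^\alpha)$ rounds on graphs with tree-width at most two, even
for randomized algorithms.
\end{thmpoly}

\begin{proof}
We show by induction on $a$ that every fraction $a/b\ge1$ is the exponent of a
kind. If $a/b=1$, take $P$. If $a/b\ge2$, take $L(E,Y)$ with
$\gamma(Y)=(a-b)/b$. If $1<a/b<2$, take $L(Y,P)$ with $\gamma(Y)=b/(2b-a)$;
its exponent is $2-(2b-a)/b=a/b$.

Let $X$ be a kind with $\gamma(X)=1/\alpha$, and let $\Pi$ be the problem that
Lemma~\ref{lm-scheme} provides for the scheme of $X$.

Set $R=\lceil(n/c)^\alpha\rceil$, where $c$ is as in Lemma~\ref{lm-main}.
Suppose that the ball of radius $R$ around a source of an $n$-vertex labeled
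graph contains no other source, no irregular vertex and no witness. Then it is
clean, so it has at least $c(R+1)^{1/\alpha}>n$ vertices, which is impossible.
Lemma~\ref{lm-scheme}(i) now gives the upper bound.

For large $n$, Lemma~\ref{lm-small} provides a link of kind $X$ with at most
$n$ vertices and type at least $(n/C)^\alpha$. Attach a path of blank vertices
to its exit to obtain exactly $n$ vertices. The resulting graph has tree-width
at most two and exactly one source. It has no witness by
Lemma~\ref{lm-sound}. Its only irregular vertices are the exit and the blank
vertices, so Lemma~\ref{lm-scheme}(ii) gives the lower bound.
\end{proof}

\section{Proof of Theorem~\ref{thm-log}}

We now use pieces whose order is exponential in their type, and put them in
place of the edges of a tree.

\begin{thmlog}
There is an LCL problem that can be solved deterministically in
$O(\log^2 n\log^* n)$ rounds on all graphs and requires $\Omega(\log^2 n)$
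rounds on graphs with tree-width at most two, even for randomized algorithms.
\end{thmlog}

\begin{proof}
We define a new scheme. Vertices are labeled as \emph{hubs}, \emph{inner
vertices} or blank, and sources are hubs with a special label. If an edge is
directed from $u$ to $v$, then $u$ is a \emph{child} of $v$. A walk goes
\emph{up} when it follows the direction of an edge, and \emph{down} when it
goes against it.

A hub is regular if it has three incoming edges. An inner vertex is regular if
it has exactly one outgoing edge and its remaining edges are either two
incoming edges or one undirected edge. In the last case, it is a \emph{leaf}.

A lollipop is \emph{good} if its cycle contains no hub, its cycle has exactly
two undirected edges, and both edges of the cycle at the junction are directed
towards the junction. The witnesses are the lollipops that are not good. A
finite automaton recognizes them, so they form a checkable family. Let $\Pi$
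be the problem given by Lemma~\ref{lm-scheme}.

\medskip
\noindent\emph{The lower bound.}
A \emph{double tree} of depth $h\ge1$ consists of two complete binary trees of
depth $h$, directed towards their roots, with corresponding leaves joined by
undirected edges. It is a series-parallel graph. Take a tree of hubs in which
all internal vertices have degree three and all leaves are at distance $h$
from a central vertex, the source. Replace each edge $uv$ of this tree by a
double tree of depth $h$, whose roots become children of $u$ and $v$,
respectively.

The resulting graph has tree-width two and fewer than $12\cdot4^h$ vertices.
Its irregular vertices are the hubs of degree one, at distance $h(2h+3)$ from
the source.

We check that all its lollipops are good. Every cycle lies in one double tree.
The edges of the cycle in the two binary trees have corresponding sets of
odd-degree vertices, and a set of edges in a tree is determined by its
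odd-degree vertices. So the cycle consists of a path between two leaves, the
copy of this path, and two undirected edges. The top vertices of the two paths
separate the rest of the cycle from the source. Hence one of them is the
junction, and the lollipop is good.

Given a large $n$, choose the largest $h$ with $12\cdot4^h\le n$. Attach a
path of blank vertices to a hub of degree one to obtain exactly $n$ vertices.
Lemma~\ref{lm-scheme}(ii) shows that $\Omega(\log^2 n)$ rounds are needed.

\medskip
\noindent\emph{The upper bound.}
Set $h=\lfloor\log_2n\rfloor+1$ and $R=(h+1)(2h+3)$. Let $s$ be a source of a
labeled graph with $n$ vertices. Suppose that the ball of radius $R$ around
$s$ contains no irregular vertex and no witness. By Lemma~\ref{lm-scheme}(i),
it suffices to derive a contradiction. All walks below stay in this ball. We
start with an observation.
\begin{itemize}
\item[$(\dagger)$] Suppose that two paths from $s$ agree up to a vertex $z$
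and leave it by different edges. If $z$ is a hub, or one of the paths goes up
from $z$, then the paths have no common vertex after $z$.
\end{itemize}
Otherwise, their union would contain a lollipop with junction $z$ that is not
good.

Let $y$ be a child of a vertex $z$. Some leaf can be reached from $y$ by going
down at most $h-1$ times. If not, there would be $2^h>n$ walks that go down
$h$ times from $y$. They would have distinct ends, since each vertex has at
most one outgoing edge.

A \emph{leg} from $z$ through $y$ is a walk of the following form. It goes
from $z$ through $y$ down to a leaf, using at most $h$ edges. It then takes
the undirected edge at this leaf. Finally, it goes up until it reaches a hub
or has gone up $h+2$ times. A leg has length at most $2h+3$. A leg from $s$ is
a path, because a repeated vertex would give a lollipop with at most one
undirected edge.

Let $Q$ be a path from $s$ that consists of at most $h$ legs, where each leg
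but the last may be cut short after it has started going up. Let $\Lambda$ be
its last leg. We define the \emph{turns} of $Q$, which are pairs $(z,y)$. If
$\Lambda$ ends at a hub $z$, then $y$ is either of the two children of $z$
that do not precede $z$ on $\Lambda$. Otherwise, $z$ is any of the $h+2$
vertices that $\Lambda$ reaches by going up, and $y$ is the child of $z$ that
does not precede it on $\Lambda$. For each turn, we form an \emph{extension}
of $Q$ by following $Q$ up to $z$ and continuing with a leg from $z$ through
$y$.

We claim that at least two extensions are paths. Suppose that the extension
$W$ for a turn $(z,y)$ is not a path, and let $w$ be its first repeated
vertex. Since $W$ never uses an edge twice in succession, we obtain a lollipop
with junction $w$. This lollipop is good, so $W$ leaves $w$ going down and
returns to it going up. The two undirected edges of its cycle must be those of
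the new leg and of $\Lambda$. Therefore $w$ is one of the at most $h$ vertices
from which $\Lambda$ goes down, and $z$ lies on the cycle.

In particular, $z$ is not a hub, which proves the claim when $\Lambda$ ends at
a hub. In the other case, note that $w$ is an inner vertex, and $W$ returns to
it through the child that does not follow $w$ on $\Lambda$. Suppose that two
extensions have the same vertex $w$. Stopped at this child, they are paths
with a common end. They separate at a vertex from which one of them goes up,
which contradicts $(\dagger)$. Hence at most $h$ of the $h+2$ extensions are
not paths, and the claim follows.

Start with a leg from $s$, and replace every current path by two of its
extensions that are paths. After doing so $h$ times, we have $2^h$ paths. Any
two of them separate at a hub or at a vertex from which one of them goes up.
By $(\dagger)$, their ends are distinct. This is impossible, since $2^h>n$.
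\end{proof}

We close with a remark on path-width. The hard instances for
Theorem~\ref{thm-poly} have path-width bounded in terms of $\alpha$. To see
this, consider a ladder. For $i=1,\ldots,m$ in turn, list path-decompositions
of the $i$-th upper link, lower link and rung, and add $a_{i-1}$, $a_i$,
$b_{i-1}$ and $b_i$ to all their bags. Thus each application of $L$ increases
the bound on the path-width by at most four. For instance, the kind
$L(L(E,P),P)$ has exponent $3/2$. Consequently, a complexity between
$\Omega(n^{2/3})$ and $O(n^{2/3}\log^* n)$ already occurs on the graphs with
tree-width at most two and path-width at most nine.

\end{document}
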